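\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bigO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\lb}{\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A short proof of the asymptotics for the two-cut\\ random matrix partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Claeys, Grava and McLaughlin found the large $N$ asymptotics of
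\[
Z_N(V)=\int_{\R^N}\prod_{i<j}(x_i-x_j)^2\prod_{j=1}^N e^{-NV(x_j)}dx_j
\]
for every two-cut regular polynomial $V$, including the constant term and with a relative error $\bigO(N^{-1})$. We give a short proof of their formula. We move the eigenvalues by an explicit family of maps, which turns the two components of the equilibrium measure into semicircle laws and sends them infinitely far apart. Along this deformation the logarithmic derivative of the partition function is a second moment of linear statistics, and only the leading order of this moment is needed. It is found by integration by parts, and the explicit constant then comes from a sum of four residues. The argument also gives the expansion to all orders. It uses neither orthogonal polynomials nor Riemann-Hilbert problems.
\end{abstract}

\section{Introduction}

Let $V$ be a real polynomial of even degree with positive leading coefficient. We are interested in the behaviour for large $N$ of
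\begin{equation}\label{ZN}
Z_N(V)=\int_{\R^N}\prod_{i<j}(x_i-x_j)^2\prod_{j=1}^N e^{-NV(x_j)}dx_j .
\end{equation}
After division by $Z_N(V)$, the integrand is the joint density of the eigenvalues of a random Hermitian matrix $M$ with law proportional to $e^{-N\Tr V(M)}dM$. For quadratic $V$ the integral is known in closed form, and we write $Z^{GUE}_{N,\sigma}=Z_N(2x^2/\sigma)$.

The asymptotics of (\ref{ZN}) are governed by the equilibrium measure $\mu=\mu_V$, the probability measure on $\R$ that minimizes
\begin{equation}\label{energy}
I_V(\nu)=\iint\log|x-y|^{-1}d\nu(x)d\nu(y)+\int V(x)d\nu(x).
\end{equation}
If $\mu$ lives on one interval and is regular, then $\log Z_N(V)$ differs from its Gaussian counterpart by an asymptotic series in $N^{-2}$, see \cite{EM,CGM}. If there are several intervals, then eigenvalues can pass from one to another, and this produces oscillations in $N$, as explained by Bonnet, David and Eynard \cite{BDE}.

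Suppose that $V$ is two-cut regular (the definition is recalled in Section~\ref{sec:facts}). Let $\mu$ have density $\psi$ and support $[a_1,a_2]\cup[a_3,a_4]$, and put $\Omega=\mu([a_3,a_4])$. The main theorem of Claeys, Grava and McLaughlin \cite[Theorem 2.12]{CGM} states that
\begin{multline}\label{main}
\log Z_N(V)=\log\left(\frac{N!}{\lfloor\frac N2\rfloor!\,\lfloor\frac{N+1}2\rfloor!}\,
Z^{GUE}_{\lfloor\frac N2\rfloor,\sigma^*}Z^{GUE}_{\lfloor\frac{N+1}2\rfloor,\sigma^*}\right)\\
-N^2F_0-F_1+\log\theta(N\Omega;B)+\bigO(N^{-1}).
\end{multline}
Here $\sigma^*=4e^{3/2}$, $F_0=I_V(\mu)$, $\theta(z;B)=\sum_{n\in\mathbb Z}e^{\pi in^2B+2\pi inz}$, and
\begin{equation}\label{F1}
F_1=\frac1{24}\log\left(\frac1{2^8}\Big(\frac{|A|}{2\pi}\Big)^{12}\Delta^3\prod_{l=1}^4\widehat\psi(a_l)\right),
\end{equation}
where
\[
\Delta=\prod_{1\le l<p\le4}(a_p-a_l),\qquad
\widehat\psi(a_l)=\lim_{x\to a_l,\ x\in{\rm supp}\,\mu}\frac{\pi\psi(x)}{\sqrt{|x-a_l|}}.
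\]
The numbers $A$ and $B$ are expressed through the complete elliptic integral of the first kind $K$:
\begin{equation}\label{AB}
|A|=\frac{4K(k)}{\sqrt{(a_4-a_2)(a_3-a_1)}},\qquad B=i\frac{K(k')}{K(k)},\qquad
k^2=1-k'^2=\frac{(a_3-a_2)(a_4-a_1)}{(a_3-a_1)(a_4-a_2)} .
\end{equation}

The proof in \cite{CGM} has three parts. A Riemann-Hilbert analysis settles the case of an even quartic $V$. The set of two-cut regular polynomials is shown to be path-connected. Finally the derivatives of $\log Z_N$ in the coefficients of $V$ are expanded by a second Riemann-Hilbert analysis, carried to subleading order, and integrated with the help of Fay's identities. Charlier, Fahs, Webb and Wong \cite{CFWW} extended the formula to real analytic $V$ and any number of cuts, again by Riemann-Hilbert methods, starting from a potential built from Chebyshev polynomials. A different line of work, valid for general $\beta$-ensembles, is based on loop equations. Shcherbina \cite{Sh1} obtained the expansion up to $o(1)$, with a constant term involving a Fredholm determinant. Borot and Guionnet \cite{BG} obtained it to all orders, with a constant term given by an integral along an interpolation. These two papers do not arrive at the closed form (\ref{F1}).

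\medskip

{\bf The purpose of this paper is to give a short and self-contained proof of (\ref{main}).}

\medskip

Instead of deforming the potential and following its equilibrium measure, we move the eigenvalues and the equilibrium measure together, by one explicit family of increasing maps. This has three consequences. First, no phase transition can occur, because an increasing analytic map preserves the number of cuts and the square root behaviour at the endpoints. Secondly, the deformation ends at two independent Gaussian ensembles, so that no two-cut reference potential is needed. Thirdly, the terms of order $N^2$ and $N$ are absent from the differential identity. What is left is a second moment of linear statistics, and its leading order already determines $F_1$ and the constant.

Several of the ingredients come from earlier work. The analytic change of variables to the semicircle law, and the resulting quadratic functional of the eigenvalues, are due to Shcherbina \cite{Sh2}; see also \cite{BFG} for transport methods. Fixing the number of eigenvalues near each interval, decoupling the intervals, and summing to get a $\theta$-function is the scheme of \cite{BDE,Sh1,BG}, and the last two of these papers are the closest to ours. Deformations of the underlying set are used in a similar spirit for Coulomb gases on curves and arcs in \cite{CJ,CJV}. Our treatment of the loop equation follows Johansson \cite{Joh} and \cite{BG}, and the idea of bounding high moments of the expression that appears in it is borrowed from \cite{BMP}. The residues in Lemma~\ref{lem:res} are known in other guises: they give Rauch's formula and the variational equations for the correlation function of twist fields \cite{Za}, or Bergman $\tau$-function \cite{KK}, whose relation to $F_1$ is familiar in physics \cite{Ak,Ch}. What we add is the deformation (\ref{Tt}), and the observation that along it these tools give the whole of (\ref{main}) in a few pages.

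\section{Statement of results}

We proceed as follows:
\begin{itemize}
\item[(1)] we find the asymptotics of the part of $Z_N(V)$ in which the number of eigenvalues near each interval is prescribed;
\item[(2)] we sum over these numbers and obtain (\ref{main});
\item[(3)] we show that the error term in (\ref{main}) can be expanded to all orders.
\end{itemize}

\subsection{Equilibrium measures and standard facts}\label{sec:facts}

Write $J_1=[a_1,a_2]$, $J_2=[a_3,a_4]$, $J=J_1\cup J_2$. Let $\mu_j$ be the restriction of $\mu$ to $J_j$ and $\Omega_j$ its mass, so that $\Omega_2=\Omega$. Let $R(z)=\prod_{l=1}^4(z-a_l)$, with $R^{1/2}$ analytic off $J$ and $R^{1/2}(z)\sim z^2$ at infinity. We denote by $\nu_N=\frac1N\sum_i\delta_{x_i}$ the empirical measure, and by $\dist$ the bounded Lipschitz distance between measures. The five facts below are all that we quote.

\begin{itemize}
\item[(S1)] \cite{SaTo,DKM} There is a constant $\ell$ such that
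\[
\varphi(x)=V(x)-2\int\log|x-y|d\mu(y)+\ell
\]
is zero on $J$ and nonnegative on $\R$. There is a polynomial $h$ such that
\begin{equation}\label{h}
V'(z)-2\int\frac{d\mu(y)}{z-y}=2h(z)R^{1/2}(z),\qquad \psi(x)=\frac1{\pi i}h(x)R_+^{1/2}(x),\quad x\in J.
\end{equation}
The potential is called {\em two-cut regular} if $h\ne0$ on $J$ and $\varphi>0$ on $\R\setminus J$.

\item[(S2)] \cite[Lemma I.1.8]{SaTo} If $\eta\neq0$ is the difference of two compactly supported positive measures of equal mass and finite logarithmic energy, then $\iint\log|x-y|^{-1}d\eta(x)d\eta(y)>0$.

\item[(S3)] \cite[Theorem 2.6.1]{AGZ}, \cite[Section 11.1]{PS} Let $V$ be any polynomial as in (\ref{ZN}) with $\varphi>0$ outside the support of $\mu_V$, for instance a two-cut regular one or $x^2/2$. For each $\epsilon>0$ there is $c>0$ such that, for large $N$ and with probability at least $1-e^{-cN}$, all eigenvalues are within $\epsilon$ of the support and $\dist(\nu_N,\mu_V)\le\epsilon$.

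\item[(S4)] \cite[(3.3.10)]{Me}, \cite[Section 5.17]{DLMF} Let $f(u)=\frac12u^2\log u-\frac34u^2$. For $\alpha>0$,
\begin{multline}\label{gauss}
\log\left(\frac1{n!}\int_{\R^n}\prod_{i<j}(y_i-y_j)^2\prod_{j=1}^ne^{-\alpha y_j^2/2}dy_j\right)\\
=\alpha^2f(n/\alpha)+n\log2\pi-\frac1{12}\log n+\zeta'(-1)+\bigO(n^{-2}).
\end{multline}
The error term depends only on $n$ and has an asymptotic expansion in powers of $n^{-2}$.

\item[(S5)] \cite[3.147]{GR}, \cite[Chapter 19]{DLMF} With $k$ as in (\ref{AB}), put
\begin{equation}\label{AE}
\cA=\frac1\pi\int_{a_3}^{a_4}\frac{dx}{\sqrt{|R(x)|}}=\frac{2K(k')}{\pi\sqrt{(a_4-a_2)(a_3-a_1)}},\qquad \cE=\pi\frac{K(k)}{K(k')}.
\end{equation}
Legendre's relation gives $d\cE/d(k^2)=\pi^2/\big(4k^2k'^2K(k')^2\big)$. As $k'\to0$, we have $K(k')\to\pi/2$ and $\cE=\log(16/k'^2)+o(1)$.
\end{itemize}

\subsection{Fixed numbers of eigenvalues}

Let $U_j$ be the closed real $\epsilon$-neighbourhood of $J_j$, and $U=U_1\cup U_2$. For $m\in\mathbb Z-N\Omega$, put $n_1=N\Omega_1-m$ and $n_2=N\Omega_2+m$, and define
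\begin{equation}\label{ZNm}
Z_{N,m}=\frac1{n_1!\,n_2!}\int_{U_1^{n_1}\times U_2^{n_2}}\prod_{i<j}(x_i-x_j)^2\prod_{j=1}^Ne^{-NV(x_j)}dx_j .
\end{equation}

\begin{theorem}\label{thm:fixed}
Let $V$ be two-cut regular. There are $\epsilon,\delta>0$ such that, as $N\to\infty$ and uniformly for $|m|\le\delta N$,
\begin{multline}\label{fixed}
\log Z_{N,m}=-N^2F_0+N\log2\pi-\frac16\log N+2\zeta'(-1)+\frac12\log2\\
-\frac1{24}\sum_{l=1}^4\log\widehat\psi(a_l)-\frac18\log\Delta-\frac12\log\cA-\cE m^2+\bigO\left(\frac{(1+|m|)^3}N\right).
\end{multline}
\end{theorem}

\subsection{General two-cut regular $V$}

Summation over $m$ gives the theorem of \cite{CGM}.

\begin{theorem}\label{thm:main}
Formula (\ref{main}) holds for every two-cut regular polynomial $V$.
\end{theorem}

The existence of a complete expansion, known from \cite{BG} and also asserted in \cite{CGM}, follows from the same estimates.

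\begin{theorem}\label{thm:all}
For every two-cut regular polynomial $V$ there are smooth $1$-periodic functions $c_1,c_2,\dots$ such that, for each $n\ge0$,
\begin{multline}\label{all}
\log\frac{Z_N(V)}{N!}=-N^2F_0+N\log2\pi-\frac16\log N+2\zeta'(-1)+\frac16\log2\\
-F_1+\log\theta(N\Omega;B)+\sum_{p=1}^n\frac{c_p(N\Omega)}{N^p}+\bigO(N^{-n-1}).
\end{multline}
\end{theorem}

\subsection*{Outline}
Section~\ref{sec:def} introduces the deformation, its differential identity, and its Gaussian endpoint. In Section~\ref{sec:loop} we compute the second moment that appears in the identity. In Section~\ref{sec:int} we integrate the identity and prove Theorems~\ref{thm:fixed} and~\ref{thm:main}. Section~\ref{sec:all}, which is not needed for (\ref{main}), contains the proof of Theorem~\ref{thm:all}.

Throughout, $N$ is large and $|m|\le\delta N$, where $\delta>0$ may be decreased finitely many times. The positive constants $c,C$ and those in the $\bigO$-terms are independent of $N$, of $m$, and of the deformation parameter $t$.

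\section{Deformation to two Gaussian ensembles and differential identity}\label{sec:def}

\subsection{The deformation}

Let $\rho_j$ be the semicircle measure of mass $\Omega_j$, with density $\frac1{2\pi}\sqrt{4\Omega_j-y^2}$.

\begin{lemma}\label{lem:tau}
There is a function $\tau$, analytic near $J$ and with $\tau'>0$ on $J$, which is real on $J$ and maps $\mu_j$ to $\rho_j$ for $j=1,2$. If $a_l\in J_j$, then
\begin{equation}\label{tauprime}
\tau'(a_l)^{3/2}=\Omega_j^{-1/4}\,\widehat\psi(a_l).
\end{equation}
\end{lemma}

\begin{proof}
Define $\tau$ on $J_j$ by equating the distribution functions of $\mu_j$ and $\rho_j$. Both densities are analytic and positive in the interior of their supports, so $\tau$ is analytic with $\tau'>0$ in the interior of $J_j$. By (\ref{h}) and regularity, near the left endpoint the distribution function of $\mu_j$ is $p^{3/2}$, where $p$ is analytic with a simple zero at that endpoint. The distribution function of $\rho_j$ has the same form $q^{3/2}$. Hence $\tau=q^{-1}\circ p$ is analytic there, with $\tau'>0$. Since the masses agree, the right endpoint is treated in the same way. Letting $x\to a_l$ in $\psi(x)=\frac1{2\pi}\sqrt{4\Omega_j-\tau(x)^2}\,\tau'(x)$ gives (\ref{tauprime}).
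\end{proof}

Let $\cD_j$ be the closed complex $5\epsilon$-neighbourhood of $J_j$, and $\cD=\cD_1\cup\cD_2$. We fix $\epsilon$ so small that $\cD_1$ lies strictly to the left of $\cD_2$, that $\tau$ is analytic near $\cD$, and that ${\rm Re}\,\tau'>0$ and $h\ne0$ on $\cD$. Fix $D>\max_\cD|\tau|$. For $0<t\le1$, define
\begin{equation}\label{Tt}
T_t(x)=tx+(1-t)\left(\tau(x)+(-1)^j\frac Dt\right),\qquad x\in\cD_j .
\end{equation}
Thus $T_1$ is the identity, and for small $t$ the image of $\mu$ is close to a pair of semicircles at distance about $2D/t$. Let $\chi(x,y)=1$ if $x$ and $y$ lie in different components of $\cD$, and $\chi(x,y)=0$ otherwise. Put
\begin{equation}\label{Lt}
L_t(x,y)=\log\left(t^{\chi(x,y)}\,\frac{T_t(x)-T_t(y)}{x-y}\right).
\end{equation}
If $\chi=0$, the argument of the logarithm is an average of $t+(1-t)\tau'$ over a segment. If $x\in\cD_2$ and $y\in\cD_1$, it is the quotient of
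\[
t^2(x-y)+(1-t)\big(2D+t(\tau(x)-\tau(y))\big)\qquad\mbox{and}\qquad x-y .
\]
All these quantities have positive real part for $0\le t\le1$. It follows that $T_t$ is injective on $\cD$ and increasing on $U$, and that
\begin{equation}\label{analytic}
\mbox{$L_t(x,y)$ is analytic in $(t,x,y)$ near $[0,1]\times\cD\times\cD$.}
\end{equation}
The value $t=0$ is included in (\ref{analytic}), and this is the reason why all our estimates will be uniform in $t$.

\subsection{Differential identity}

Let $\xi=\sum_i\delta_{x_i}-N\mu$. Substituting $\sum_i\delta_{x_i}=\xi+N\mu$ and using (S1), we find
\begin{multline}\label{split}
\sum_{i\ne j}\log|x_i-x_j|-N\sum_iV(x_i)+N^2I_V(\mu)-N\ell\,\xi(\R)\\
=\iint_{x\ne y}\log|x-y|\,d\xi(x)d\xi(y)-N\sum_i\varphi(x_i).
\end{multline}
This holds for any number of points and for $\mu$ of any mass, as long as $\varphi$ vanishes on the support of $\mu$. In our case $\xi(U_2)=m=-\xi(U_1)$, so $\xi(\R)=0$. Denote the common value of the two sides by $H(x)$. Write $L[\eta]=\iint L\,d\eta\,d\eta$ for a kernel $L$ and a measure $\eta$, and define
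\begin{equation}\label{Zt}
\cZ(t)=\frac1{n_1!\,n_2!}\int_{U_1^{n_1}\times U_2^{n_2}}e^{H(x)+L_t[\xi]}dx,\qquad0\le t\le1 .
\end{equation}
Let $\mathbb P$ and $\E$ refer to the probability measure proportional to the integrand. Since $L_1=0$, we have $Z_{N,m}=e^{-N^2F_0}\cZ(1)$. The differential identity is simply
\begin{equation}\label{diffid}
\frac d{dt}\log\cZ(t)=\E\iint\partial_tL_t(x,y)\,d\xi(x)d\xi(y).
\end{equation}

\subsection{Asymptotics for $\cZ(0)$}

\begin{proposition}\label{prop:zero}
We have
\begin{multline*}
\log\cZ(0)=N\log2\pi-\frac16\log N+2\zeta'(-1)-\frac1{12}\log(\Omega_1\Omega_2)\\
-m^2\log\frac{4D^2}{\sqrt{\Omega_1\Omega_2}}+\bigO\left(\frac{(1+|m|)^3}N\right).
\end{multline*}
\end{proposition}

\begin{proof}
By scaling the standard semicircle law, we see that $I_{y^2/2}(\rho_j)=-f(\Omega_j)$, and that
\[
\varphi_j(y)=\frac{y^2}2-2\int\log|y-y'|d\rho_j(y')+f'(\Omega_j)
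\]
vanishes on the support of $\rho_j$. On $U_j$, the function $\varphi-\varphi_j\circ\tau$ equals
\[
V(x)-\frac{\tau(x)^2}2+2\int_{J_j}L_0(x,y)d\mu(y)-2\int_{J\setminus J_j}\log|x-y|d\mu(y)+{\rm const}.
\]
It is therefore real analytic. It vanishes on $J_j$, and hence on all of $U_j$.

The kernel $\log|x-y|+L_0(x,y)$ equals $\log|\tau(x)-\tau(y)|$ if $\chi=0$ and $\log2D$ if $\chi=1$. The diagonal terms $L_0(x_i,x_i)=\log\tau'(x_i)$ of $L_0[\xi]$ make up the Jacobian of the substitution $y_i=\tau(x_i)$. Hence $\cZ(0)$ is $(2D)^{-2m^2}$ times a product of two integrals, in which the exponents are the right hand side of (\ref{split}) for $\rho_j$ and $\varphi_j$. Using (\ref{split}) again, with $m_j=(-1)^jm$, we obtain
\[
\cZ(0)=(2D)^{-2m^2}\prod_{j=1}^2\frac{e^{-N^2f(\Omega_j)-Nm_jf'(\Omega_j)}}{n_j!}\int_{\tau(U_j)^{n_j}}\prod_{i<i'}(y_i-y_{i'})^2\prod_{i}e^{-Ny_i^2/2}dy_i .
\]
For small $\delta$, the interval $\tau(U_j)$ contains a fixed neighbourhood of $[-2\sqrt{n_j/N},2\sqrt{n_j/N}]$. By (S3) for $x^2/2$, rescaled, we may replace $\tau(U_j)$ by $\R$ at the cost of a factor $1+\bigO(e^{-cN})$. Now apply (\ref{gauss}) with $\alpha=N$, and expand around $n_j/N=\Omega_j$ using $f''(u)=\log u$.
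\end{proof}

\section{Analysis of the loop equation}\label{sec:loop}

\subsection{Rough estimates}

We first need to know that $\nu_N$ is close to $\mu$, and that eigenvalues avoid the boundary of $U$.

\begin{lemma}\label{lem:rough}
For each $\eta>0$ there are $c,\delta>0$ such that, for $0\le t\le1$ and $|m|\le\delta N$,
\begin{itemize}
\item[\rm(a)] $\mathbb P(\dist(\nu_N,\mu)\ge\eta)\le e^{-cN^2}$,
\item[\rm(b)] the density of each $x_i$ is at most $e^{-cN}$ at the four boundary points of $U$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For a probability measure $\nu$ on $U$, let
\[
\cI_t(\nu)=I_V(\nu)-F_0-L_t[\nu-\mu].
\]
If $\nu$ has finite energy, then (S1) shows that
\[
\cI_t(\nu)=\int\varphi\,d\nu-\iint\big(\log|x-y|+L_t(x,y)\big)\,d(\nu-\mu)(x)\,d(\nu-\mu)(y).
\]
Suppose that $\nu(U_2)=\Omega$. The second term, with its sign, is then the logarithmic energy of the image of $\nu-\mu$ under $T_t$ if $t>0$. If $t=0$, it is the sum of the energies of the images under $\tau$ of the restrictions of $\nu-\mu$ to $U_1$ and $U_2$. By (S2), $\cI_t(\nu)>0$ unless $\nu=\mu$.

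Define $\cI^\Lambda_t$ by replacing $\log|x-y|^{-1}$ with $\min(\Lambda,\log|x-y|^{-1})$ in $I_V(\nu)$. It is continuous in $(t,\nu)$, and it increases to $\cI_t$ as $\Lambda\to\infty$. The compact sets
\[
\big\{(t,\nu):\ \dist(\nu,\mu)\ge\eta,\ \ |\nu(U_2)-\Omega|\le\Lambda^{-1},\ \ \cI_t^\Lambda(\nu)\le\Lambda^{-1}\big\}
\]
decrease with $\Lambda$ and have empty intersection. We fix $\Lambda$ for which the set is empty. If $\delta\le\Lambda^{-1}$ and $\dist(\nu_N,\mu)\ge\eta$, then
\[
H+L_t[\xi]\le-N^2\cI_t^\Lambda(\nu_N)+\Lambda N\le-N^2/\Lambda+\Lambda N .
\]

To bound the integral in (\ref{Zt}) from below, let the $x_i$ be independent, with law $\mu_j/\Omega_j$ for those in $U_j$. Their joint density is at most $C^N$. Moreover $\varphi(x_i)=0$, and $\xi$ has mean $m(\mu_2/\Omega_2-\mu_1/\Omega_1)$, so the mean of $H+L_t[\xi]$ is $\bigO(N+m^2)$. By Jensen's inequality the integral is at least $e^{-C(N+m^2)}$. For small $\delta$, the two bounds together give (a).

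(b) Let $x_i$ range over $U_j$, let $b$ be an endpoint of $U_j$, and put $\nu'=\nu_N-\frac1N\delta_{x_i}$. Given the other eigenvalues, $x_i$ has a density proportional to $e^{N\Psi(x)+L_t(x,x)}$, where
\[
\Psi(x)=2\int\log|x-y|d\nu'(y)-V(x)+2\int L_t(x,y)d(\nu'-\mu)(y).
\]
Let $\overline\Psi=\Omega_j^{-1}\int\Psi\,d\mu_j$. By Jensen's inequality, the conditional density at $b$ is at most $Ce^{N(\Psi(b)-\overline\Psi)}$. The logarithmic potential of $\mu_j$ is continuous, so $\Psi(b)-\overline\Psi$ is an upper semicontinuous function of $(t,\nu')$, where $\nu'$ ranges over the compact set of positive measures on $U$ of mass at most $1$. In particular it is bounded above. For $\nu'=\mu$ it equals $-\varphi(b)<0$, so it is at most $-\varphi(b)/2$ for all $t$ and all $\nu'$ in a neighbourhood of $\mu$. Applying (a) with a suitable $\eta$, we find that the density of $x_i$ at $b$ is at most $Ce^{-N\varphi(b)/2}+Ce^{CN-cN^2}$.
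\end{proof}

\subsection{The loop equation}

Fix $0<t\le1$ and pass to the variables $\lb_i=T_t(x_i)$. Let $\mu_t$ be the image of $\mu$ under $T_t$, and put
\[
a_l(t)=T_t(a_l),\qquad g_t(z)=\int\frac{d\mu_t(\lb)}{z-\lb},\qquad G(z)=\sum_i\frac1{z-\lb_i}-Ng_t(z).
\]
We write $R_t,\Delta_t,\cA_t,\cE_t$ for the quantities $R,\Delta,\cA,\cE$ formed with the endpoints $a_l(t)$, and we set $r=tR_t^{1/2}$. Define an analytic function $V_t$ on $T_t(\cD)$ by
\begin{equation}\label{Vt}
V_t(T_t(x))=V(x)+2\int L_t(x,y)d\mu(y).
\end{equation}
Expanding $L_t[\xi]$ in (\ref{Zt}), we see that the $\lb_i$ have a joint density proportional to
\begin{equation}\label{density}
\prod_{i<j}(\lb_i-\lb_j)^2\prod_ie^{-NV_t(\lb_i)}\qquad\mbox{on }T_t(U_1)^{n_1}\times T_t(U_2)^{n_2}.
\end{equation}
Differentiating (\ref{Vt}) and using (\ref{h}) gives $(V_t'-2g_t)\circ T_t=2hR^{1/2}/T_t'$. By (\ref{Lt}), this means that
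\begin{equation}\label{Mr}
V_t'-2g_t=Mr,
\end{equation}
where
\[
r(T_t(x))=R^{1/2}(x)\,e^{\frac12\sum_lL_t(x,a_l)},\qquad M(T_t(x))=2h(x)\,e^{-L_t(x,x)-\frac12\sum_lL_t(x,a_l)} .
\]

For $1<s\le5$, let $\gamma_j(s)$ be the image under $T_t$ of the positively oriented boundary of the complex $s\epsilon$-neighbourhood of $J_j$, and let $\gamma(s)=\gamma_1(s)\cup\gamma_2(s)$. We omit $s$ when its value does not matter. {\em Every integral written as $\oint$ includes the factor $\frac1{2\pi i}$.}

By (\ref{analytic}), we have $|T_t'|\le C$ and $|T_t(x)-T_t(y)|\ge c|x-y|$ on $\cD$. So the contours have bounded length, and for fixed values of $s$ they stay at a distance at least $c$ from each other and from $T_t(U)$. Also by (\ref{analytic}), the functions $V_t'$, $M$ and $1/M$ are analytic and bounded on $T_t(\cD)$. Finally, $|r|$ on each contour, and the number $\oint_{\gamma_2}r^{-1}dw=\frac1\pi\int_{T_t(J_2)}|r|^{-1}d\lb$, lie between two positive constants. All these bounds are uniform in $t$.

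Define
\begin{equation}\label{Pi}
\omega(z)=\frac1{\cA_tR_t^{1/2}(z)}=\left(r(z)\oint_{\gamma_2}\frac{dw}{r(w)}\right)^{-1},\qquad
\Pi F(z)=\frac{F(z)}{r(z)}-\omega(z)\oint_{\gamma_2}\frac{F(w)}{r(w)}dw .
\end{equation}
The operator $\Pi$ annihilates constants, and it is uniformly bounded for the maximum norm on each $\gamma(s)$. For $z\notin T_t(U)$, put $u_z(\lb)=\frac1{M(\lb)(z-\lb)}$ and
\[
Y(z)=\frac1N\sum_{i,j}\frac{u_z(\lb_i)-u_z(\lb_j)}{\lb_i-\lb_j}-\sum_iV_t'(\lb_i)u_z(\lb_i),\qquad
Q(z)=\oint_\gamma u_z(w)G(w)^2dw .
\]
The terms with $i=j$ are read as $u_z'(\lb_i)$, and the contour in $Q$ leaves $z$ outside.

\begin{lemma}\label{lem:loop}
Fix $2\le s\le5$ and let $z\in\gamma(s)$. Then
\begin{equation}\label{pathwise}
G(z)=m\,\omega(z)+\Pi\big(N^{-1}Q-Y\big)(z).
\end{equation}
If $F$ is a smooth function of $\lb_1,\dots,\lb_N$ which is bounded by a fixed power of $N$, then
\begin{equation}\label{ibp}
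\E[Y(z)F]=-\frac1N\E\sum_iu_z(\lb_i)\partial_iF+\bigO(e^{-cN}).
\end{equation}
\end{lemma}

\begin{proof}
Let $S(w)=\sum_i(w-\lb_i)^{-1}$. By the residue theorem, $NY(z)=\oint u_z\,(S^2-NV_t'S)\,dw$. By (\ref{Mr}),
\[
S^2-NV_t'S=G^2-NMrG+\frac{N^2}4\big(M^2r^2-V_t'^2\big),
\]
and the last term is analytic inside the contour. Since $\xi$ has total mass zero, $G(w)=\bigO(w^{-2})$, so $rG$ has a finite limit $\kappa$ at infinity. Therefore
\[
Y(z)=\frac{Q(z)}N-\oint\frac{r(w)G(w)}{z-w}dw=\frac{Q(z)}N-r(z)G(z)+\kappa .
\]
Applying $\Pi$ and using $\oint_{\gamma_2}G\,dw=m$, we get (\ref{pathwise}).

If $p$ denotes the density (\ref{density}), then $\sum_i\partial_i\big(u_z(\lb_i)p\big)=NY(z)p$. Integration by parts gives (\ref{ibp}), the boundary terms being exponentially small by Lemma~\ref{lem:rough}(b).
\end{proof}

\subsection{Moments of $G$}

Let $\|\cdot\|$ be the maximum norm on $\gamma(3)$. By the maximum principle, $|G|\le\|G\|$ everywhere outside $\gamma(3)$.

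\begin{lemma}\label{lem:mom}
For every $p\in\mathbb N$, we have $\E\|G\|^p\le C_p(1+|m|)^p$.
\end{lemma}

\begin{proof}
For $z\in\gamma(2)$, the definition of $Y$ shows that $|Y(z)|\le CN$ and $|\partial_iY(z)|\le C$. Taking $F=Y(z)^{p-1}\overline{Y(z)}^{\,p}$ in (\ref{ibp}), we get
\[
\E|Y(z)|^{2p}\le C_p\,\E|Y(z)|^{2p-2}+1 .
\]
By induction all moments of $Y(z)$ are bounded. As a function of $z$, $Y$ is analytic off $T_t(U)$ and vanishes at infinity. Hence $\|Y\|\le C\int_{\gamma(2)}|Y||dz|$, and all moments of $\|Y\|$ are bounded too.

For $z\in\gamma(3)$, moving the contour across $z$ gives $Q(z)=G(z)^2/M(z)+\oint_{\gamma(4)}u_zG^2dw$. Thus $\|Q\|\le C\|G\|^2$, and (\ref{pathwise}) implies
\[
\|G\|\le C\big(|m|+\|Y\|\big)+\frac CN\|G\|^2 .
\]
Now $\|G\|\le CN\dist(\nu_N,\mu)$. By Lemma~\ref{lem:rough}(a), the last term is therefore at most $\frac12\|G\|$, except on an event of probability at most $e^{-cN^2}$. On that event we use $\|G\|\le CN$, and off it we have $\|G\|\le C(|m|+\|Y\|)$.
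\end{proof}

Multiplying (\ref{pathwise}) by $F$ and using (\ref{ibp}), we obtain
\begin{equation}\label{rec}
\E[G(z)F]=m\,\omega(z)\,\E F+\frac1N\,\Pi_z\,\E\Big[\sum_iu_z(\lb_i)\partial_iF+Q(z)F\Big]+\bigO(e^{-cN}),
\end{equation}
where the subscript indicates the variable on which $\Pi$ acts.

\begin{proposition}\label{prop:cov}
Uniformly for $z,w\in\gamma(4)$,
\begin{equation}\label{cov}
\E[G(z)G(w)]=m^2\omega(z)\omega(w)+W(z,w)+\bigO\left(\frac{(1+|m|)^3}N\right),
\end{equation}
where
\begin{equation}\label{W}
W(z,w)=\Pi_z\int\frac{u_z(\lb)}{(w-\lb)^2}d\mu_t(\lb).
\end{equation}
\end{proposition}

\begin{proof}
We have $|Q|\le C\|G\|^2$ on $\gamma(4)$. So (\ref{rec}) with $F=1$, together with Lemma~\ref{lem:mom}, gives $\E G(w)=m\,\omega(w)+\bigO((1+|m|)^2/N)$. Next take $F=G(w)$, for which
\begin{equation}\label{DG}
\sum_iu_z(\lb_i)\partial_iG(w)=N\int\frac{u_z(\lb)}{(w-\lb)^2}d\mu_t(\lb)+\oint_{\gamma(3)}\frac{u_z(\lb)G(\lb)}{(w-\lb)^2}d\lb .
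\end{equation}
The last term is $\bigO(\|G\|)$, and $Q(z)G(w)=\bigO(\|G\|^3)$. Lemma~\ref{lem:mom} now gives (\ref{cov}).
\end{proof}

\section{Integration of the differential identity}\label{sec:int}

\subsection{Evaluation of the residues}

\begin{lemma}\label{lem:res}
The functions $W(w,w)$ and $\omega(w)^2$ are meromorphic inside $\gamma$, with poles only at the points $a_l(t)$. Writing $a_l$ for $a_l(t)$, we have as $w\to a_l$,
\begin{align}
&W(w,w)=\frac1{16(w-a_l)^2}-\frac1{w-a_l}\,\frac\partial{\partial a_l}\Big(\frac18\log\Delta_t+\frac12\log\cA_t\Big)+\bigO(1),\label{resW}\\
&\omega(w)^2=-\frac1{w-a_l}\,\frac{\partial\cE_t}{\partial a_l}+\bigO(1).\label{resomega}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{Mr}), the density of $\mu_t$ is $Mr_+/(2\pi i)$. Hence $\int u_z\,d\mu_t=\frac12(P(z)-r(z))$, where $P$ is the quadratic polynomial part of $r$ at infinity. Using
\[
\frac1{(z-\lb)(w-\lb)^2}=-\partial_w\left[\frac1{z-w}\Big(\frac1{w-\lb}-\frac1{z-\lb}\Big)\right],
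\]
and noting that $P$ contributes only a constant, which $\Pi$ annihilates, we find
\[
W(z,w)=-\frac12\,\Pi_z\,\partial_w\frac{r(z)-r(w)}{z-w}.
\]
Let $I(w)=\oint_{\gamma_2}R_t^{-1/2}(z)(z-w)^{-1}dz$, which is analytic inside $\gamma$. We insert the definition (\ref{Pi}) of $\Pi$ and put $z=w$. Since $\oint_{\gamma_2}(z-w)^{-1}dz$ is locally constant in $w$, the result is
\begin{equation}\label{Wdiag}
W(w,w)=-\frac{r''(w)}{4r(w)}-\frac1{2\cA_t}\left(I'(w)+\frac{r'(w)}{r(w)}I(w)\right).
\end{equation}
From $r'/r=\frac12\sum_l(w-a_l)^{-1}$ we get
\[
-\frac{r''(w)}{4r(w)}=\frac1{16}\sum_l\frac1{(w-a_l)^2}-\frac18\sum_{l<p}\frac1{(w-a_l)(w-a_p)},
\]
and the residue of this function at $a_l$ is $-\frac18\partial_{a_l}\log\Delta_t$. The second term in (\ref{Wdiag}) has a simple pole at $a_l$ with residue $-I(a_l)/(4\cA_t)$. Differentiating $\cA_t=\oint_{\gamma_2}R_t^{-1/2}dz$ gives $\partial_{a_l}\cA_t=\frac12I(a_l)$. This proves (\ref{resW}).

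The residue of $\omega^2$ at $a_l$ is $1/(\cA_t^2R_t'(a_l))$. On the other hand, (S5) and (\ref{AB}) give
\[
\frac{\partial\cE_t}{\partial a_l}=\frac{\partial_{a_l}\log k^2}{\cA_t^2(a_2-a_1)(a_4-a_3)},\qquad
\partial_{a_l}\log k^2=-\frac{(a_2-a_1)(a_4-a_3)}{R_t'(a_l)} .
\]
This proves (\ref{resomega}).
\end{proof}

\subsection{The antiderivative}

\begin{proposition}\label{prop:anti}
Uniformly for $0<t\le1$,
\[
\frac d{dt}\log\cZ(t)=\Phi'(t)+\bigO\left(\frac{(1+|m|)^3}N\right),
\]
where
\begin{equation}\label{Phi}
\Phi(t)=\frac1{16}\sum_{l=1}^4\log T_t'(a_l)-\frac18\log\Delta_t-\frac12\log\cA_t-m^2\big(\cE_t+2\log t\big).
\end{equation}
\end{proposition}

\begin{proof}
Define $v$ and $\mathcal K$ by $v(T_t(x))=\partial_tT_t(x)$ and $\mathcal K(T_t(x),T_t(y))=\partial_tL_t(x,y)$. By (\ref{Lt}),
\begin{equation}\label{kernel}
\mathcal K(z,w)=\frac{v(z)-v(w)}{z-w}+\frac\chi t,
\end{equation}
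where $\chi=1$ if $z$ and $w$ lie in different components of $T_t(\cD)$, and $\chi=0$ otherwise. The two terms in (\ref{kernel}) are large for small $t$, but their sum is uniformly bounded by (\ref{analytic}). By Cauchy's formula, (\ref{diffid}) reads
\begin{equation}\label{diffid2}
\frac d{dt}\log\cZ(t)=\oint_{\gamma(4)}\oint_{\gamma(4)}\mathcal K(z,w)\,\E[G(z)G(w)]\,dz\,dw .
\end{equation}
We may therefore replace the expectation by $X(z,w)=m^2\omega(z)\omega(w)+W(z,w)$, with the error stated in (\ref{cov}). It remains to compute the resulting integral exactly.

In each variable, $X$ is analytic off $T_t(J)$ and decays quadratically at infinity. By (\ref{Pi}), we have $\oint_{\gamma_2}\omega\,dz=1$ and $\oint_{\gamma_2}W(z,w)dz=0$. By the decay, the integrals over $\gamma_1$ are $-1$ and $0$. So the term $\chi/t$ contributes $-2m^2/t$. For the other term we write
\[
\frac{v(z)-v(w)}{z-w}=\oint_{\gamma(5)}\frac{v(\lb)\,d\lb}{(\lb-z)(\lb-w)}
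\]
and integrate over $z$ and $w$ first. This gives $\oint_\gamma v(\lb)X(\lb,\lb)d\lb$, which by Lemma~\ref{lem:res} equals
\[
\sum_{l=1}^4\left[\frac{v'(a_l(t))}{16}-v(a_l(t))\,\frac\partial{\partial a_l(t)}\Big(\frac18\log\Delta_t+\frac12\log\cA_t+m^2\cE_t\Big)\right].
\]
Since $v(a_l(t))=\frac d{dt}a_l(t)$ and $v'(a_l(t))=\frac d{dt}\log T_t'(a_l)$, the total is $\Phi'(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed} and Theorem~\ref{thm:main}}\label{sec:final}

As $t\to0$, the length of $T_t(J_j)$ tends to $4\sqrt{\Omega_j}$, and the distance between the two intervals is asymptotic to $2D/t$. Hence, by (S5),
\begin{align*}
&\Delta_t\sim16\sqrt{\Omega_1\Omega_2}\,\Big(\frac{2D}t\Big)^4,&&k'^2\sim16\sqrt{\Omega_1\Omega_2}\,\Big(\frac t{2D}\Big)^2,\\
&\cA_t\sim\frac t{2D},&&\cE_t+2\log t\to\log\frac{4D^2}{\sqrt{\Omega_1\Omega_2}} .
\end{align*}
Moreover $T_t'(a_l)\to\tau'(a_l)$, and by (\ref{tauprime}),
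\[
\frac1{16}\sum_l\log\tau'(a_l)=\frac1{24}\sum_l\log\widehat\psi(a_l)-\frac1{48}\log(\Omega_1\Omega_2).
\]
Substituting these limits in (\ref{Phi}), and recalling that $T_1$ is the identity, we find
\begin{align*}
&\Phi(0+)=\frac1{24}\sum_l\log\widehat\psi(a_l)-\frac12\log2-\frac1{12}\log(\Omega_1\Omega_2)-m^2\log\frac{4D^2}{\sqrt{\Omega_1\Omega_2}},\\
&\Phi(1)=-\frac18\log\Delta-\frac12\log\cA-\cE m^2 .
\end{align*}
Integration of Proposition~\ref{prop:anti} over $(0,1]$ gives
\[
\log Z_{N,m}=-N^2F_0+\log\cZ(0)-\Phi(0+)+\Phi(1)+\bigO\left(\frac{(1+|m|)^3}N\right).
\]
When we insert Proposition~\ref{prop:zero}, all terms containing $D$ or $\Omega_1\Omega_2$ cancel, and we obtain (\ref{fixed}). This proves Theorem~\ref{thm:fixed}.

\medskip

We turn to Theorem~\ref{thm:main}. By (S3),
\begin{equation}\label{sum}
\frac{Z_N(V)}{N!}=\big(1+\bigO(e^{-cN})\big)\sum_{m\in\mathbb Z-N\Omega,\ |m|\le\delta N}Z_{N,m}.
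\end{equation}
Take $\delta$ so small that the error term $e_m$ in (\ref{fixed}) satisfies $|e_m|\le1+\frac12\cE m^2$. Then
\[
e^{-\cE m^2}\,|e^{e_m}-1|\le\frac CN(1+|m|)^3e^{-\cE m^2/2},
\]
and these bounds sum to $\bigO(N^{-1})$. By Poisson summation, and since $B=i\pi/\cE$,
\[
\sum_{m\in\mathbb Z-N\Omega}e^{-\cE m^2}=\sqrt{\frac\pi\cE}\;\theta(N\Omega;B).
\]
This sum is at least $e^{-\cE/4}$, and its terms with $|m|>\delta N$ contribute $\bigO(e^{-cN^2})$. By (\ref{AB}) and (\ref{AE}) we have $\cA\cE/\pi=|A|/(2\pi)$, so (\ref{F1}) can be written as
\[
\frac13\log2-F_1=-\frac1{24}\sum_l\log\widehat\psi(a_l)-\frac18\log\Delta-\frac12\log\frac{\cA\cE}\pi .
\]
Combining these formulas with (\ref{fixed}) and (\ref{sum}), we arrive at
\begin{multline}\label{final}
\log\frac{Z_N(V)}{N!}=N\log2\pi-\frac16\log N+2\zeta'(-1)+\frac16\log2\\
-N^2F_0-F_1+\log\theta(N\Omega;B)+\bigO(N^{-1}).
\end{multline}
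Finally, apply (\ref{gauss}) with $\alpha=4n/\sigma^*=ne^{-3/2}$. Since $f(e^{3/2})=0$,
\[
\log\frac{Z^{GUE}_{n,\sigma^*}}{n!}=n\log2\pi-\frac1{12}\log n+\zeta'(-1)+\bigO(n^{-2}).
\]
The sum of these expressions for $n=\lfloor\frac N2\rfloor$ and $n=\lfloor\frac{N+1}2\rfloor$ equals the first four terms on the right of (\ref{final}), up to $\bigO(N^{-2})$. This is (\ref{main}), and Theorem~\ref{thm:main} is proved.\hfill$\Box$

\section{Higher order terms: proof of Theorem~\ref{thm:all}}\label{sec:all}

We claim that for all $n,q\ge0$ and each fixed $3<s\le5$, uniformly for $z_1,\dots,z_q\in\gamma(s)$ and $0<t\le1$,
\begin{equation}\label{claim}
\E[G(z_1)\cdots G(z_q)]=\sum_{p=0}^{n-1}\frac{P_{q,p}(m)}{N^p}+\bigO\left(\frac{(1+|m|)^{q+n}}{N^n}\right).
\end{equation}
Here $P_{q,p}$ is a polynomial of degree at most $q+p$, whose coefficients are bounded continuous functions of $t,z_1,\dots,z_q$ and do not depend on $N$.

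The case $n=0$ is Lemma~\ref{lem:mom}, and the case $q=0$ is trivial. For the other cases, take $F=G(z_2)\cdots G(z_q)$ in (\ref{rec}). Use (\ref{DG}) and the definition of $Q$ with a contour $\gamma(s')$, where $3<s'<s$. This expresses a moment of order $q$, up to $\bigO(e^{-cN})$, as the sum of
\begin{itemize}
\item $m\,\omega(z_1)$ times a moment of order $q-1$,
\item moments of order $q-2$ with bounded coefficients,
\item $N^{-1}$ times integrals, with bounded kernels, of moments of orders $q-1$ and $q+1$.
\end{itemize}
By Cauchy's formula, all variables in the last item can be taken on $\gamma(s')$. The claim now follows by induction on $n$ and, for fixed $n$, on $q$.

For $q=2$, the leading polynomial is the one computed in Proposition~\ref{prop:cov}. We insert (\ref{claim}) in (\ref{diffid2}) and integrate over $t$. In the proof of Proposition~\ref{prop:zero}, we use the full expansion of (\ref{gauss}) and expand further in $m/N$. The error term in (\ref{fixed}) then becomes
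\[
e_m=\sum_{p=1}^n\frac{P_p(m)}{N^p}+\bigO\left(\frac{(1+|m|)^{n+3}}{N^{n+1}}\right),
\]
with polynomials $P_p$ of degree at most $p+2$ that do not depend on $N$.

By the bound on $e_m$ in Section~\ref{sec:final}, the terms of (\ref{sum}) with $|m|>N^{1/4}$ make a relative contribution $\bigO(e^{-c\sqrt N})$. For the other terms $e_m=\bigO(N^{-1/4})$. We can thus expand $e^{e_m}$ in powers of $N^{-1}$, with coefficients that are polynomials in $m$, and with a remainder bounded by $CN^{-n-1}$ times a fixed power of $1+|m|$. Each sum $\sum_{m\in\mathbb Z-N\Omega}m^pe^{-\cE m^2}$ is a smooth $1$-periodic function of $N\Omega$, and the one with $p=0$ is positive. Taking the logarithm gives (\ref{all}).\hfill$\Box$

\end{document}
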